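# A short proof that typical measures on the cube satisfy the multifractal formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buczolich and Seuret proved that a Baire typical probability measure on $[0,1]^d$ has singularity spectrum $d_\mu(h)=h$ on $[0,d]$ and satisfies the multifractal formalism. We give a short, self-contained proof. We write down one explicit measure of each dimension $h$ and observe that at most $n^2+1$ of these measures can be told apart at scale $2^{-n}$. A single small perturbation then handles all exponents at once.

## 1. Introduction

Let $\mathcal M$ be the set of Borel probability measures on $[0,1]^d$. With the weak topology it is compact and metrizable. We use the supremum norm on $\mathbb R^d$, and write $B(x,r)$ for an open ball, $\mathcal H^s$ for Hausdorff measure and $\dim$ for Hausdorff dimension. For $\mu\in\mathcal M$ put
$$
h_\mu(x)=\liminf_{r\to0^+}\frac{\log\mu(B(x,r))}{\log r},\qquad
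E_\mu(h)=\{x\in[0,1]^d:h_\mu(x)=h\},\qquad
d_\mu(h)=\dim E_\mu(h).
$$
For $n\ge1$, let $\mathcal G_n$ be the partition of $[0,1)^d$ into $2^{dn}$ half-open dyadic cubes of side $2^{-n}$. Put
$$
s_n(q)=\sum_{Q\in\mathcal G_n,\ \mu(Q)>0}\mu(Q)^q,\qquad
\tau_\mu(q)=\liminf_{n\to\infty}\frac{-\log_2 s_n(q)}{n},\qquad
\tau_\mu^*(h)=\inf_{q\in\mathbb R}\big(qh-\tau_\mu(q)\big).
$$

**Theorem** (Buczolich–Seuret [6]). *There is a dense $G_\delta$ set $\mathcal R\subset\mathcal M$ such that every $\mu\in\mathcal R$ has the following properties.*

1. *$E_\mu(h)=\emptyset$ for every $h>d$.*
2. *$d_\mu(h)=h$ for every $h\in[0,d]$.*
3. *$\tau_\mu(q)=d(q-1)$ for every $q\in[0,1]$, and $d_\mu(h)=\tau_\mu^*(h)$ for every $h\in[0,d]$.*

### Earlier work

Buczolich and Nagy [5] found the spectrum of typical monotone continuous functions on $[0,1]$, and Olsen [8] studied typical $L^q$-spectra. The difficult part of the Theorem is the lower bound $d_\mu(h)\ge h$, which must hold for uncountably many $h$ on one residual set. I know of two earlier approaches to it.

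Buczolich and Seuret [6] consider points well approximated by centres of dyadic cubes, at scales that depend on $\mu$. For each $\mu$ and $h$ they extract a very sparse sequence of scales and build a Cantor set and a measure by induction. They then estimate this measure at all intermediate scales. Ben Abid [2] extended the method to self-similar sets with the open set condition. Quoting the mass transference principle [3] would only move the Cantor construction into the quoted theorem.

Bayart [1] gave the simplest earlier proof I know. It applies to every compact $K\subset\mathbb R^d$, for $h<\dim K$, and for $h=\dim K$ when $\mathcal H^h(K)>0$. It has three main stages.

- He constructs an *increasing* family of compact sets $E_\alpha$ with $0<\mathcal H^\alpha(E_\alpha)<\infty$ [1, Theorem 3.1]. This uses net measures. For the cube, he notes that a suitable increasing family also comes from ubiquity arguments.
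- From a sequence of efficient covers of $E_\alpha$, he builds a residual set of measures with $h_\mu\le\alpha$ on $E_\alpha$ [1, Proposition 4.1].
- He intersects these residual sets over countably many $\alpha$, and reaches the remaining exponents by monotonicity.

### What is new

The Theorem is not new; the contribution is its proof. We define explicit measures $m_h$ of dimension $h$, for $0\le h\le d$. We show that for a typical $\mu$ there are infinitely many $n$ such that
$$
\mu(Q)\ \ge\ n^{-3}\,m_h(Q)\qquad\text{for all }Q\in\mathcal G_n\text{ and all }h\in[0,d].\tag{$*$}
$$
Every part of the Theorem, including both endpoints of the spectrum, follows quickly from this inequality.

In place of the inductive construction and multiscale estimates of [6], we have one formula for $m_h$, which gives the mass of every dyadic cube exactly. In place of the three stages of [1], we have a count of integer tuples and one application of Baire's theorem. No nested family, approximation of exponents or metric estimate on $\mathcal M$ is needed. We also do not need the general inequality $d_\mu\le\tau_\mu^*$, which [6] quotes.

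Like Bayart's proof, ours gives the slightly stronger conclusion $\mathcal H^h(E_\mu(h))>0$. It does not recover his extension to arbitrary compact sets.

Several ingredients are borrowed. Adding a small atomic measure, and discarding the set $\{h_\mu<h\}$ at the end, are as in [6]. Test sets independent of $\mu$ appear in [1]. Sets and measures defined by restricting binary digits are classical [4, Chapter 1]. The sum of maxima in (2) below is known in universal coding as Shtarkov's sum [9].

## 2. Two textbook facts

The earlier proofs also rely on standard facts of this kind; see [7, Chapter 2]. We include proofs for completeness.

**Fact A.** *For every $\mu\in\mathcal M$ and $s>0$, we have $\dim\{x:h_\mu(x)<s\}\le s$.*

*Proof.* For $Q\in\mathcal G_n$, let $3Q$ be the concentric open cube of side $3\cdot2^{-n}$. Call $Q$ *heavy* if $\mu(3Q)\ge2^{-(n+1)s}$. No point lies in more than $3^d$ of the cubes $3Q$, so $\mathcal G_n$ contains at most $3^d2^{(n+1)s}$ heavy cubes.

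If $h_\mu(x)<s$, there are arbitrarily small $r$ with $\mu(B(x,r))>r^s$. Choose $n$ with $2^{-n-1}<r\le2^{-n}$, and $Q\in\mathcal G_n$ with $x\in\overline Q$. Then $B(x,r)\subset3Q$, so $Q$ is heavy. Thus, for every $N$, the closures of the heavy cubes of generations $n\ge N$ cover $\{h_\mu<s\}$. For $u>s$, the sum of the $u$-th powers of their diameters is at most $\sum_{n\ge N}3^d2^{(n+1)s-nu}$, which tends to $0$ as $N\to\infty$. ∎

**Fact B** (mass distribution principle). *Let $h\ge0$, and let $m$ be a Borel probability measure on $[0,1)^d$ with $m(Q)\le2^{-nh}$ for all $n$ and all $Q\in\mathcal G_n$. Then every $\mathcal H^h$-null set is $m$-null.*

*Proof.* An $\mathcal H^0$-null set is empty, so let $h>0$. Then points are $m$-null. A set of diameter $\delta\in(2^{-n-1},2^{-n}]$ meets at most $2^d$ cubes of $\mathcal G_n$, so its outer $m$-measure is at most $2^{d+h}\delta^h$. Sum this bound over covers. ∎

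## 3. Proof of the Theorem

### Step 1. The measures $m_h$

For $h\in[0,d]$ and $k\ge0$, put $a_k=a_k(h)=\lceil kh/d\rceil$. Then $a_0=0$ and $a_k-a_{k-1}\in\{0,1\}$. Let $\varepsilon_1,\varepsilon_2,\dots$ be independent and uniformly distributed in $\{0,1\}^d$. Define $m_h$ to be the law of the random point
$$
\sum_{k\ge1}(a_k-a_{k-1})\,\varepsilon_k\,2^{-k}.
$$
So the $k$-th binary digit of each coordinate is a fair coin toss if $a_k>a_{k-1}$, and is $0$ otherwise. In particular, $m_0=\delta_0$ and $m_d$ is Lebesgue measure.

Almost surely no coordinate ends in an infinite string of ones. Hence the point lies in $[0,1)^d$, and its first $n$ digits specify the cube of $\mathcal G_n$ containing it. Exactly $a_n$ of the first $n$ positions are random. Therefore
$$
m_h(Q)\in\{0,\,2^{-da_n}\}\quad\text{for }Q\in\mathcal G_n,\qquad\text{where}\quad nh\le da_n\le nh+d.\tag{1}
$$

The probability vector $(m_h(Q))_{Q\in\mathcal G_n}$ depends on $h$ only through the tuple $(a_1,\dots,a_n)$. Each $a_k$ is nondecreasing in $h$, so two such tuples with the same sum are equal. The sum is an integer between $0$ and $n^2$. Thus **at most $n^2+1$ different probability vectors occur** as $h$ ranges over $[0,d]$. Their maximum is at most their sum, so
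$$
w(Q):=\max_{0\le h\le d}m_h(Q)\qquad\text{satisfies}\qquad\sum_{Q\in\mathcal G_n}w(Q)\le n^2+1.\tag{2}
$$
Note also that $w(Q)\ge m_d(Q)>0$.

### Step 2. The set $\mathcal R$

Write $Q^\circ$ for the interior of $Q$ and $c_Q$ for its centre. Define
$$
U_n=\{\mu\in\mathcal M:\ \mu(Q^\circ)>n^{-3}w(Q)\text{ for all }Q\in\mathcal G_n\},\qquad
\mathcal R=\bigcap_{N\ge1}\ \bigcup_{n\ge N}U_n.
$$
Each $U_n$ is open, because $\mu\mapsto\mu(V)$ is lower semicontinuous for every open set $V$ (the portmanteau theorem).

By (2), the measure $\sigma_n=2n^{-3}\sum_{Q\in\mathcal G_n}w(Q)\,\delta_{c_Q}$ has total mass $\eta_n\to0$. Given any $\lambda\in\mathcal M$, the measures $(1-\eta_n)\lambda+\sigma_n$ belong to $U_n$ for large $n$, and they converge to $\lambda$. So each open set $\bigcup_{n\ge N}U_n$ is dense. By Baire's theorem, $\mathcal R$ is a dense $G_\delta$ set.

From now on fix $\mu\in\mathcal R$, and call $n$ *good* if $\mu\in U_n$. There are infinitely many good $n$, and $(*)$ holds for each of them.

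### Step 3. The singularity spectrum

Fix $h\in[0,d]$ and put
$$
K_h=\bigcap_{n\ge1}\ \bigcup\{\overline Q:\ Q\in\mathcal G_n,\ m_h(Q)>0\}.
$$
Then $m_h(K_h)=1$. If $x\in K_h$, the ball $B(x,2^{1-n})$ contains a cube $Q\in\mathcal G_n$ with $m_h(Q)>0$. For good $n$, $(*)$ and (1) give
$$
\mu\big(B(x,2^{1-n})\big)\ge n^{-3}\,2^{-nh-d}.
$$
Letting $n\to\infty$ through good values, we obtain
$$
h_\mu(x)\le h\qquad\text{for every }x\in K_h.\tag{3}
$$
Since $K_d=[0,1]^d$, this proves part 1.

Fact A, applied to every $s>h$, gives $\dim E_\mu(h)\le h$. For the reverse inequality, let $Z=\{h_\mu<h\}$. This is the union of the sets $\{h_\mu<s\}$ over rational $s\in(0,h)$, and is empty if $h=0$. So $\mathcal H^h(Z)=0$ by Fact A. By (1), Fact B applies to $m_h$, and gives $m_h(Z)=0$.

By (3), $E_\mu(h)$ contains $K_h\setminus Z$, which has $m_h$-measure $1$. Fact B therefore gives $\mathcal H^h(E_\mu(h))>0$. This proves part 2.

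### Step 4. The multifractal formalism

We first show that
$$
\tau_\mu(q)\le h(q-1)\qquad\text{for all }q\in\mathbb R\text{ and }h\in[0,d].\tag{4}
$$
Let $n$ be good.

- If $q\ge0$, apply $(*)$ to the $2^{da_n}$ cubes of positive $m_h$-measure. This gives $s_n(q)\ge n^{-3q}\,2^{da_n(1-q)}$, and $da_n/n\to h$ by (1).
- If $q<0$, note that the $2^{dn}$ numbers $\mu(Q)$ are all positive and have mean at most $2^{-dn}$. Since $t\mapsto t^q$ is convex and decreasing, $s_n(q)\ge2^{dn(1-q)}\ge2^{hn(1-q)}$.

In both cases (4) follows on letting $n\to\infty$ through good values.

For $q\in[0,1]$ and every $n$ we have $s_n(q)\le2^{dn(1-q)}$. For $q=0$ this is a count of cubes, and for $0<q\le1$ it holds because $t\mapsto t^q$ is concave and increasing. Hence $\tau_\mu(q)\ge d(q-1)$, and (4) with $h=d$ gives equality.

Finally, let $h\in[0,d]$. By (4), $qh-\tau_\mu(q)\ge h$ for every real $q$. Equality holds at $q=1$, since $\tau_\mu(1)=0$. Thus $\tau_\mu^*(h)=h=d_\mu(h)$, which proves part 3. ∎
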